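\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\A{\mathcal{A}}
\newcommand\M{\mathcal{M}}
\newcommand\E{\mathbb{E}}
\newcommand\I{\mathbb{I}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\lap{\mathrm{Lap}}
\newcommand\minselect{\mathsf{MinSelect}}
\newcommand\abovethreshold{\mathsf{AboveThreshold}}

\title{Private Continual Selection with Relative Error: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\minselect$ problem, an algorithm reads a stream of vectors and must name, after each one, a coordinate whose running sum is nearly the smallest. Li, Wang, and Ye proved that once a \emph{relative error} is allowed, a differentially private algorithm can achieve poly-logarithmic additive error on \emph{non-adaptive} streams. We give a short proof of this theorem, for pure and approximate privacy, with the same asymptotic bounds. The analysis consists of one linear recurrence for the expected normalizing constant of the exponential mechanism, followed by Markov's inequality. We also give a self-contained proof of their polynomial lower bound for \emph{adaptive} streams, which completes the separation between the two settings.
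\end{abstract}

\section{Introduction}

Many statistics of personal data have to be kept current while the data are still arriving. The \emph{continual release} model~\citep{DNPR10,CSS11} asks that the whole history of such a statistic be differentially private (DP)~\citep{DMNS06}. This can be far more expensive than a single release. Selecting the smallest of $d$ sums once costs an \emph{additive error} logarithmic in $d$. \citet{JRSS23} showed that doing so in each of $T$ rounds costs an error polynomial in $\min\{d,T\}$.

\citet{LWY26} found that this cost disappears if the selected sum may also exceed the minimum by a factor of $1+\gamma$, as long as the stream is \emph{non-adaptive}, meaning fixed in advance. If the records are chosen \emph{adaptively}, in response to earlier outputs, the polynomial cost returns. The harder half of their separation is the upper bound. Its proof is a multi-layered count of how often the algorithm changes its answer. In this paper we arrange the algorithm so that no such count is needed.

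\subsection{Results}

The input consists of $T$ records in $[0,1]^d$, whose coordinates we call attributes. Section~\ref{sec:problem} defines the task, and Table~\ref{tab:bounds} lists the bounds.

\paragraph{A short proof of the upper bound} Theorem~\ref{thm:upper} gives the privacy and accuracy guarantees of \citep[Theorem~3.1]{LWY26} over the same range of parameters. That theorem is stated for a particular algorithm, and we obtain its guarantees with a simpler variant of that algorithm. From the literature we use only the privacy of the exponential mechanism, the privacy of $\abovethreshold$, and sequential composition. The accuracy proof is from first principles. One factor $\log(dT/\gamma\beta)$ becomes $\log(dT/\beta)$, which is only a cosmetic gain.

\paragraph{A self-contained proof of the lower bound} Theorem~\ref{thm:lower} recovers \citep[Theorem~4.3]{LWY26} for $\varepsilon\le 1$ without quoting any hardness result. It allows $\delta\le\varepsilon/\sqrt T$ in place of $\delta=o(\varepsilon/T^3)$. We do not revisit the other three tasks studied in~\citep{LWY26}.

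\begin{table}[ht]
\caption{Additive error for $\minselect$ with relative error $\gamma$. Here $L=\ln(16dT^2/\beta)$, where $\beta$ is the failure probability.}
\label{tab:bounds}
\centering\small
\begin{tabular}{cccc}
\toprule
Streams & Pure DP & Approximate DP & Source\\
\midrule
Non-adaptive & $O\!\left(\frac{L^2}{\gamma\varepsilon}\right)$ & $O\!\left(\frac{L^{3/2}\sqrt{\log(1/\delta)}}{\sqrt\gamma\,\varepsilon}\right)$ & Thm.~\ref{thm:upper}\\
\midrule
Adaptive & $\Omega\!\left(\min\left\{\frac d\varepsilon,\sqrt{\frac T\varepsilon},T\right\}\right)$ & $\tilde\Omega\!\left(\min\left\{\frac{\sqrt d}\varepsilon,\frac{T^{1/3}}{\varepsilon^{2/3}},T\right\}\right)$ & Thm.~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

Both our algorithm and that of~\citep{LWY26} draw an attribute with the exponential mechanism, keep it until $\abovethreshold$ rejects it, and then draw again. The earlier proof groups the draws into stages. It cuts each stage into windows over which a potential drops by a factor of $e$, bounds the chance of a further draw inside a window, and applies a Chernoff bound. An induction over stages then shows that the minimum grows. All of this is done twice, first for additive growth and then for multiplicative growth.

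We make two changes. The first is to add a constant to every sum and to shrink the privacy parameter slightly after \emph{every} draw. This removes the stages and merges the two regimes. The second is a symmetry argument. Say that an attribute expires when its sum reaches the current threshold. On a fixed stream the order of expiry is fixed, and of two independent draws the second outlasts the first with probability at most $1/2$. So when the drawn attribute expires, at least half of the sampling weight has expired as well, in expectation. Shrinking the parameter inflates the weights by at most $3/2$. Since $\frac32\cdot\frac12<1$, the expected total weight stays small throughout, and a small total weight certifies that \emph{every} sum is large. This replaces the windows, the Chernoff bound, and the induction over stages.

For the lower bound we modify the reduction of~\citep{LWY26}, which encodes each column of a matrix by two attributes. When the mechanism selects one of the two, we raise both. This recovers every consensus column exactly, so there are no mistakes to count.

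\subsection{Related Work}

Alternating the exponential mechanism with $\abovethreshold$, and using the total weight as a potential, are due to \citet{AFKT23a}, who studied private prediction from experts. Their analysis introduced the windows described above. The same method is used in~\citep{LWY26} and, more recently, by \citet[Lemma~3.3]{LY26}. Geometrically decreasing privacy parameters come from~\citep{LWY26}. Geometric thresholds for monotone statistics were used by \citet{FHO21}; see also~\citep{GTZ26}. Our symmetry argument is a weighted form of a classical fact: against an oblivious adversary, a uniformly random survivor outlasts about half of the others. This fact underlies the randomized algorithm of \citet{BLS92} for uniform task systems.

Adaptive lower bounds via consensus columns appear in~\citep{AFKT23b,LWY26}, which rely on a hardness result of \citet{TTZ15}. The hardness result we need is also known in substance, and we prove it only for completeness. The proof uses packing~\citep{HT10} and fingerprinting~\citep{BUV14}, with the prior of \citet{PTU24} and a standard comparison of expectations (see, e.g.,~\citep{KLSU19}). \citet{BGW26} separate non-adaptive from adaptive continual release using a different problem.

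\subsection{Organization}

Section~\ref{sec:prelim} fixes the definitions and states the tools we quote. Section~\ref{sec:upper} contains the entire proof of the upper bound. Section~\ref{sec:lower}, which is independent of it, proves the lower bound using one lemma from Appendix~\ref{app:consensus}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Differential Privacy}

Two streams are neighbors if they agree in all but at most one record. For a matrix, the records are its rows. A real function of the stream has sensitivity $1$ if its values on neighbors differ by at most $1$.

\begin{definition}[Differential Privacy~\citep{DMNS06}]
A mechanism $\M$ is $(\varepsilon,\delta)$-DP if $\Pr[\M(S)\in O]\le e^\varepsilon\Pr[\M(S')\in O]+\delta$ for all neighbors $S,S'$ and all events $O$. We write $\varepsilon$-DP when $\delta=0$.
\end{definition}

\begin{definition}[Adaptive Inputs~\citep{JRSS23}]
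\label{def:adaptive}
In each round $t$, an adversary who has seen the earlier outputs submits records $x_t^{(0)}$ and $x_t^{(1)}$, which may differ in at most one round. The mechanism receives $x_t^{(b)}$ for a fixed hidden bit $b$. It is $(\varepsilon,\delta)$-DP in the adaptive model if, for every adversary, the adversary's views under $b=0$ and $b=1$ satisfy the inequality above.
\end{definition}

We write $\lap(b)$ for the Laplace distribution of scale $b$, so that $\Pr[|\lap(b)|>bL]=e^{-L}$. The following three results are standard.

\begin{theorem}[Composition~\citep{DMNS06,BS16}]
\label{thm:comp}
Fix $\varepsilon_1,\dots,\varepsilon_r$ and run $r$ mechanisms in turn on one dataset. Suppose the $i$-th is $\varepsilon_i$-DP for every value of the earlier outputs. Then the list of outputs is $(\sum_i\varepsilon_i)$-DP. For every $\delta\in(0,1)$ it is also $(V/2+\sqrt{2V\ln(1/\delta)},\delta)$-DP, where $V=\sum_i\varepsilon_i^2$.
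\end{theorem}

\begin{theorem}[$\abovethreshold$~\citep{DNRRV09}, {\citep[Theorem~3.23]{DR14}}]
\label{thm:above}
Let $q_1,q_2,\dots$ have sensitivity $1$, let $\eta>0$ and $h\in\R$, and draw $\xi\sim\lap(2)$ and $\nu_1,\nu_2,\ldots\sim\lap(4)$ independently. Reporting the first $t$ with $\eta q_t+\nu_t\ge h+\xi$, or that there is none, is $\eta$-DP.
\end{theorem}

This is the usual statement with both sides of the test multiplied by $\eta$.

\begin{theorem}[Exponential Mechanism~\citep{MT07}]
\label{thm:exp}
If $y(1),\dots,y(d)$ have sensitivity $1$, then drawing $j\in[d]$ with probability proportional to $e^{-\eta y(j)}$ is $2\eta$-DP.
\end{theorem}

\subsection{Problem Statement}
\label{sec:problem}

In round $t\in[T]$, an algorithm receives $x_t\in[0,1]^d$ and outputs $a_t\in[d]$. It is $(\gamma,\alpha,\beta)$-accurate for $\minselect$ if, with probability at least $1-\beta$,
\begin{equation}
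\label{eq:accuracy}
\sum_{s=1}^t x_s[a_t]\le(1+\gamma)\min_{j\in[d]}\sum_{s=1}^t x_s[j]+\alpha\qquad\text{for all }t\in[T].
\end{equation}
In the non-adaptive model this must hold for every fixed stream. In the adaptive model it must hold for every adversary who picks $x_t$ after seeing $a_1,\dots,a_{t-1}$.

\section{Algorithm for \texorpdfstring{$\minselect$}{MinSelect}}
\label{sec:upper}

Algorithm~\ref{alg:main} works in phases. Phase $k$ draws one attribute and outputs it until its sum, scaled by $\eta_k$, fails a noisy test. The test is also applied in the round of the draw, so a phase may produce no output. The parameters are
\[
L=\ln\frac{16dT^2}{\beta},\qquad p=\frac{14L}{\gamma},\qquad
\eta=\begin{cases}\varepsilon/(9p)&\text{if }\delta=0,\\[2pt] \varepsilon\big/\big(11\sqrt{p\ln(1/\delta)}\big)&\text{if }\delta>0,\end{cases}
\qquad \eta_k=\eta\Big(1-\frac1{3p}\Big)^k.
\]
In the range of Theorem~\ref{thm:upper} we have $p>38$ and $\eta<1/3$. We work with the shifted sums
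\[
y_t(j)=\frac p\eta+\sum_{s=1}^t x_s[j],
\]
which have sensitivity $1$ and never decrease with $t$.

\begin{theorem}
\label{thm:upper}
Let $d,T\in\N$, $\varepsilon,\gamma,\beta\in(0,1)$, and $\delta\in[0,1/2)$. On non-adaptive streams, Algorithm~\ref{alg:main} is $(\varepsilon,\delta)$-DP and $(\gamma,\alpha,\beta)$-accurate for $\minselect$ with $\alpha=14L/\eta$. That is,
\begin{itemize}
\item $\alpha=O\Big(\frac{\log^2(dT/\beta)}{\gamma\varepsilon}\Big)$ if $\delta=0$.
\item $\alpha=O\Big(\sqrt{\frac{\log(dT/\beta)\log(1/\delta)}{\gamma}}\cdot\frac{\log(dT/\beta)}{\varepsilon}\Big)$ if $\delta>0$.
\end{itemize}
\end{theorem}

\begin{algorithm}[ht]
\caption{Private $\minselect$}
\label{alg:main}
\begin{algorithmic}
\STATE Draw independent $\xi_k\sim\lap(2)$ and $\nu_{k,t}\sim\lap(4)$ for $0\le k\le T$ and $t\in[T]$.
\STATE $t\gets1$.
\FOR{phase $k=0,\dots,T$}
  \STATE $t_k\gets t$. Draw $b_k\in[d]$ with $\Pr[b_k=j]$ proportional to $e^{-\eta_ky_t(j)}$.
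  \WHILE{$\eta_k y_t(b_k)+\nu_{k,t}<p+6L+\xi_k$}
    \STATE Output $a_t\gets b_k$. \textbf{Halt} if $t=T$; otherwise $t\gets t+1$.
  \ENDWHILE
\ENDFOR
\STATE Output $1$ in all remaining rounds.
\end{algorithmic}
\end{algorithm}

Call the noise \emph{small} if $|\xi_k|\le2L$ and $|\nu_{k,t}|\le4L$ for all $k$ and $t$. When the noise is small,
\begin{align}
\text{phase $k$ produces the output of round $t$}\quad&\Longrightarrow\quad\eta_ky_t(b_k)<p+12L,\label{eq:pass}\\
\text{the test ends phase $k$ in round $t$}\quad&\Longrightarrow\quad\eta_ky_t(b_k)\ge p.\label{eq:fail}
\end{align}
By~\eqref{eq:pass}, the scaled sum of the output is never much above $p$. The next lemma will show that no scaled sum is much below $p$. Let
\[
\Phi_k=\sum_{j\in[d]}e^{-\eta_ky_{t_k}(j)}
\]
be the normalizing constant of the draw of $b_k$, with $\Phi_k=0$ if phase $k$ never starts.

\begin{lemma}
\label{lem:key}
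Fix the stream and any small values of the noise. Then $\E[\Phi_k]\le6de^{-p}$ for all $0\le k\le T$.
\end{lemma}

\begin{proof}
The shift gives $\Phi_0\le de^{-p}$. Let $k<T$, and condition on values of $b_0,\dots,b_{k-1}$ for which phase $k$ starts. This fixes $t_k$ and the weights $w(j)=e^{-\eta_ky_{t_k}(j)}$. Let $\tau(j)$ be the first round $t$ with $\eta_ky_t(j)\ge p$, or $\infty$ if there is none. Because the stream is fixed, the function $\tau$ does not depend on $b_k$.

Suppose phase $k+1$ starts. Then $t_{k+1}\ge\tau(b_k)$ by~\eqref{eq:fail}. Take any attribute $j$ and put $z=\eta_ky_{t_{k+1}}(j)$. Since sums never decrease, we always have $e^{-z}\le w(j)$, and we have $z\ge p$ whenever $\tau(j)\le\tau(b_k)$. So the term of $j$ in $\Phi_{k+1}$ is
\[
e^{-(1-\frac1{3p})z}\le e^{-(1-\frac1{3p})\min\{z,p\}}\le e^{1/3}e^{-\min\{z,p\}}\le\frac32\Big(e^{-p}+w(j)\,\I[\tau(j)>\tau(b_k)]\Big).
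\]
Summing over $j$ gives the following bound, which is trivially true if phase $k+1$ does not start:
\[
\Phi_{k+1}\le\frac32de^{-p}+\frac32\sum_{j\in[d]}w(j)\,\I[\tau(j)>\tau(b_k)].
\]
The last sum has expectation $\Phi_k\Pr[\tau(b')>\tau(b_k)]$, where $b'$ is an independent copy of $b_k$. By symmetry, this probability is at most $1/2$. If phase $k$ does not start, then $\Phi_{k+1}=0$. Removing the conditioning, we get
\[
\E[\Phi_{k+1}]\le\frac32de^{-p}+\frac34\E[\Phi_k],
\]
and this recurrence preserves the bound $6de^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We begin with privacy. Let phase $k$ report $b_k$ and the round, if any, in which the test ends it. A phase that never starts reports a dummy symbol. The outputs are a function of these reports. Given the earlier reports, $t_k$ is fixed, so phase $k$ is $3\eta_k$-DP by Theorems~\ref{thm:above} and~\ref{thm:exp}. Note that $\sum_k\eta_k\le3p\eta$ and $\sum_k\eta_k^2\le3p\eta^2$, and apply Theorem~\ref{thm:comp}. If $\delta=0$, the total privacy parameter is at most $9p\eta=\varepsilon$. If $\delta>0$, then $V\le27p\eta^2\le\varepsilon^2/(4\ln(1/\delta))$, and the total is at most $\varepsilon^2/(8\ln2)+\varepsilon/\sqrt2\le\varepsilon$.

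We turn to accuracy. The noise fails to be small with probability at most $(T+1)^2e^{-L}$. For any small noise, Lemma~\ref{lem:key} and Markov's inequality give $\Pr[\Phi_k>e^{L-p}]\le6de^{-L}$. Hence, except with probability
\[
\big((T+1)^2+6d(T+1)\big)e^{-L}\le16dT^2e^{-L}=\beta,
\]
the noise is small and $\Phi_k\le e^{L-p}$ for all $k$. Assume this event. For all $t$ and $j$,
\[
\eta_Ty_t(j)\le\Big(1-\frac1{3p}\Big)^T(p+\eta T)\le p\,e^{(\eta-1/3)T/p}<p.
\]
By~\eqref{eq:fail} the test cannot end phase $T$, so every output $a_t$ is produced by some phase $k$. Each term of $\Phi_k$ is at most $e^{L-p}$, and $t\ge t_k$, so $\eta_ky_t(j)\ge p-L$ for every $j$. Together with~\eqref{eq:pass}, this yields
\[
\frac{y_t(a_t)}{\min_jy_t(j)}\le\frac{p+12L}{p-L}=1+\frac{13L}{p-L}\le1+\gamma.
\]
Undoing the shift gives~\eqref{eq:accuracy} with $\alpha=\gamma p/\eta=14L/\eta$.
\end{proof}

\section{Adaptive Lower Bound for \texorpdfstring{$\minselect$}{MinSelect}}
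\label{sec:lower}

The proof above used non-adaptivity to make $\tau$ independent of $b_k$. An adaptive adversary can instead make the selected attribute expire first. Following~\citep{LWY26}, we use this power to extract private data.

A column of a matrix is a \emph{consensus column} if all its entries are equal. Call a randomized map $\A:\{-1,1\}^{n\times m}\to\{-1,1\}^m$ a \emph{decoder} if, for every $X$, with probability at least $2/3$ we have $\A(X)[j]=X_{1,j}$ for all consensus columns $j$ at once. The following lemma is proved in Appendix~\ref{app:consensus}.

\begin{lemma}
\label{lem:consensus}
Let $n,m\ge1$ and $\varepsilon\in(0,1]$, and suppose an $(\varepsilon,\delta)$-DP decoder exists. If $\delta=0$, then $n\ge m/(4\varepsilon)$. If $\delta\le\varepsilon/\sqrt m$, then $n\ln(12n)\ge\sqrt m/(18\varepsilon)$.
\end{lemma}

\begin{theorem}
\label{thm:lower}
Let $d,T$ be sufficiently large, $\varepsilon\in(0,1]$, and $\gamma,\alpha\ge0$. If $\M$ is $(\varepsilon,\delta)$-DP and $(\gamma,\alpha,1/3)$-accurate for $\minselect$ in the adaptive model, then
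\begin{itemize}
\item $\alpha=\Omega\big(\min\{d/\varepsilon,\sqrt{T/\varepsilon},T\}\big)$ if $\delta=0$.
\item $\alpha=\tilde\Omega\big(\min\{\sqrt d/\varepsilon,\,T^{1/3}/\varepsilon^{2/3},\,T\}\big)$ if $\delta\le\varepsilon/\sqrt T$, where $\tilde\Omega$ hides one logarithm of the minimum.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n=\lfloor\alpha\rfloor+1$. If $n>T$, then $\alpha\ge T$ and we are done. Otherwise let $m=\lfloor\min\{d/2,T/n\}\rfloor\ge1$. We build a decoder for $n\times m$ matrices $X$.

Label $2m$ attributes by the pairs $(j,s)\in[m]\times\{-1,1\}$. Any other attribute is padding and receives $1$ in every round. In round $i\le n$, attribute $(j,s)$ receives $\I[X_{i,j}\ne s]$. In each later round, it receives $1$ if column $j$ is \emph{marked} and $0$ otherwise. No column is marked at first. We inspect the output of $\M$ in rounds $n,2n,\dots,mn$. If it is $(j,s)$ with $j$ unmarked, we mark $j$ and set $\A(X)[j]=s$. Columns that are never marked get the value $1$.

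A row of $X$ affects one record, and the records after round $n$ are functions of the outputs of $\M$. So $\A$ is $(\varepsilon,\delta)$-DP by Definition~\ref{def:adaptive}.

Suppose~\eqref{eq:accuracy} holds, which has probability at least $2/3$. Consider an inspection at which some consensus column is unmarked. One attribute of that column has sum $0$, so the output has sum at most $\alpha<n$. This rules out padding, both attributes of every marked column, and the wrong sign of every consensus column. Thus a new column is marked, with the correct sign if it is a consensus column. There are $m$ inspections and $m$ columns, so every consensus column is marked in the end. Hence $\A$ is a decoder.

Now apply Lemma~\ref{lem:consensus}, noting that $\min\{d/4,T/(2n)\}\le m\le T$. If $\delta=0$, we get $n\ge d/(16\varepsilon)$ or $n^2\ge T/(8\varepsilon)$. If $\delta\le\varepsilon/\sqrt T$, we get $n\ln(12n)\ge\sqrt d/(36\varepsilon)$ or $n^{3/2}\ln(12n)\ge\sqrt T/(26\varepsilon)$. For large $d$ and $T$, each alternative forces $n\ge2$. Then $\alpha\ge n/2$, and the bounds follow.
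\end{proof}

\section{Conclusion}

The upper bound for $\minselect$ on non-adaptive streams follows from one recurrence, whose only probabilistic input is the symmetry of two independent draws. Adaptive streams break this symmetry, and the lower bound shows that no other argument can restore the result. We have not narrowed the logarithmic gaps between the upper and lower bounds of~\citep{LWY26}. It would be interesting to know whether the same recurrence also shortens the analyses of private prediction from experts in~\citep{AFKT23a,LY26}.

\appendix

\section{Proof of Lemma~\ref{lem:consensus}}
\label{app:consensus}

\begin{proof}
Let $\A$ be the decoder, and first suppose $\delta=0$. For $v\in\{-1,1\}^m$, the matrix with all rows equal to $v$ yields the output $v$ with probability at least $2/3$. Changing the rows one at a time, we see that the all-ones matrix yields $v$ with probability at least $\frac23e^{-\varepsilon n}$. Summing over $v$ gives $e^{\varepsilon n}\ge\frac23\cdot2^m\ge(4/3)^m$, so $n\ge m/(4\varepsilon)$.

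Now suppose $\delta\le\varepsilon/\sqrt m$. Let $R=\frac12\ln(12n)$, and draw $\theta_1,\dots,\theta_m$ independently and uniformly from $[-R,R]$. Given $\theta$, draw the entries of $X$ independently with $\Pr[X_{i,j}=s]=e^{s\theta_j}/(2\cosh\theta_j)$, so that $X_{i,j}$ has mean $\tanh\theta_j$. We bound from both sides the expectations of
\[
Z_i=\sum_{j\in[m]}\A(X)[j]\,(X_{i,j}-\tanh\theta_j).
\]

Let $g_j(u)=\E[\A(X)[j]\mid\theta_j=u]$. If $\theta_j=R$, column $j$ contains a $-1$ with probability at most $ne^{-2R}=1/12$. In that case $\Pr[\A(X)[j]\ne1]\le1/3+1/12$, so $g_j(R)\ge1/6$. Likewise $g_j(-R)\le-1/6$. Differentiating the probability of each possible value of column $j$ gives
\[
g_j'(u)=\E\Big[\A(X)[j]\sum_{i\in[n]}(X_{i,j}-\tanh u)\ \Big|\ \theta_j=u\Big].
\]
Averaging over $u$ and summing over $j$, we obtain
\begin{equation}
\label{eq:corr}
\sum_{i\in[n]}\E[Z_i]=\sum_{j\in[m]}\frac{g_j(R)-g_j(-R)}{2R}\ge\frac m{3\ln(12n)}.
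\end{equation}

For the other direction, fix $i$ and let $X'$ be $X$ with row $i$ redrawn independently given $\theta$. Define $Z_i'$ like $Z_i$, but with $\A(X')$ in place of $\A(X)$. Given $\theta$ and $\A(X')$, the $m$ terms of $Z_i'$ are independent, with mean $0$ and variance at most $1$. So the positive and negative parts of $Z_i'$ have the same expectation $\mu\le\sqrt m/2$. Privacy, applied for each fixed $(\theta,X,X')$, gives
\[
\Pr[Z_i>z]\le e^\varepsilon\Pr[Z_i'>z]+\delta,\qquad\Pr[Z_i<-z]\ge e^{-\varepsilon}\Pr[Z_i'<-z]-\delta.
\]
Both variables lie in $[-2m,2m]$. Subtracting and integrating over $z\in[0,2m]$ therefore yields
\[
\E[Z_i]\le(e^\varepsilon-e^{-\varepsilon})\mu+4m\delta\le6\varepsilon\sqrt m,
\]
where we used $e^\varepsilon-e^{-\varepsilon}\le4\varepsilon$ for $\varepsilon\le1$. Comparing with~\eqref{eq:corr} gives $n\ln(12n)\ge\sqrt m/(18\varepsilon)$.
\end{proof}

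\end{document}
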